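\documentclass[twoside,10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\KMW{K^{MW}}
\def\ang#1{\langle #1\rangle}
\def\pf#1{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Local symbols and orbit sets of unimodular rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a smooth algebra of dimension $d\geq 3$ over a perfect field of characteristic not $2$. Using $\A^1$-homotopy theory, Fasel identified van der Kallen's group $Um_{d+1}(A)/E_{d+1}(A)$ with the cohomology group $H^d(A,G^{d+1})$. We give a direct proof of this theorem by writing down the inverse isomorphism. It is defined one closed point at a time. A reciprocity law shows that it respects the relations coming from smooth curves, and a moving lemma shows that these relations generate all the others. The proof uses neither $\A^1$-homotopy theory nor the theorems of Lindel and Vorst, and it covers finite base fields.
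\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a commutative noetherian ring of dimension $d\geq 2$. Every stably free $A$-module of rank $d$ is the kernel of a unimodular row of length $d+1$, and elementary transformations of the row do not change the isomorphism class of the module. This leads to the orbit set $Um_{d+1}(A)/E_{d+1}(A)$. By work of Vaserstein for $d=2$ and of van der Kallen in general, this set is an abelian group (\cite{vdK1}, \cite{vdK2}).

Suppose that $A$ is smooth over a field. A unimodular row is then a morphism from $\Spec A$ to $\A^{d+1}\setminus\{0\}$, along which one can pull back a fundamental class with coefficients in the Milnor-Witt sheaf $G^{d+1}=\KMW_{d+1}$. This defines a map $\phi$, and the main result of \cite{Fa} is the following (Theorem 4.9 there, Theorem \ref{main} below).

\begin{thm*}[Fasel]
Let $k$ be a perfect field of characteristic not $2$ and let $A$ be a smooth $k$-algebra of dimension $d\geq 3$. Then
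$$\phi:Um_{d+1}(A)/E_{d+1}(A)\to H^d(A,G^{d+1})$$
is an isomorphism of groups.
\end{thm*}

The difficulty is injectivity. In \cite{Fa}, it is deduced from Morel's classification of stably free modules by comparing two exact sequences. The shortest route that we know of in the later literature has three steps. Orbits are naive homotopy classes, by theorems of Lindel and Vorst (\cite[Theorem 2.1]{Fa}). Naive homotopy classes are morphisms in the $\A^1$-homotopy category, by affine representability (\cite[\S 4.2]{AHW}; see also \cite[Theorem 5.1]{Le}). Finally, these morphisms are computed by obstruction theory, from Morel's structure theorems for $\A^1$-homotopy sheaves and his determination of the first non trivial one for $\A^{d+1}\setminus\{0\}$ (\cite{Mo}).

Our proof uses none of these three steps. Besides standard algebraic geometry, it needs van der Kallen's presentation of the left hand side, the standard description of the complex defining the right hand side, and the functoriality of this complex. The group $H^d(A,G^{d+1})$ has generators attached to closed points and relations attached to curves. A generator is given by a point $x$, a unit $u$ at $x$ and a regular system of parameters $v=(v_1,\ldots,v_d)$ at $x$. We send it to the row $(U,v)$, where $U$ is equal to $u$ at $x$ and to $1$ on the rest of the zero scheme of $v$. Row operations show that this is well defined (Section \ref{rows}). The relations attached to a smooth curve reduce to the fact that $(g,f,\ldots)$ and $(f,-g,\ldots)$ lie in the same orbit (Section \ref{smooth}). When $d\geq 3$, the relations attached to singular curves are consequences of those (Section \ref{singular}).

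Several ingredients are adapted from earlier work. The rows $(U,v)$ are those used in \cite[\S 4.1]{Fa} to prove surjectivity. Closely related maps out of Euler class groups were constructed, by means of homotopy invariance, by Das, Tikader and Zinna (\cite{DTZ}) and by Lerbet (\cite{Le}). The treatment of smooth curves, in particular the reduction to coprime symbols, is modelled on the classical link between $K_2$, tame symbols and Mennicke symbols for a Dedekind domain (\cite[\S 13]{Mi}). The surface in the moving lemma comes from Quillen's proof of the Gersten conjecture (\cite[\S 7]{Qu}), and the use of $p$-th powers for Bertini theorems over finite fields is taken from Poonen (\cite{Po}).

\subsection{Conventions}
The field $k$ is perfect of characteristic not $2$. Smooth algebras are of finite type, so that their spectra are objects of the category $Sm/k$ used in \cite[\S 4.2]{Fa}. Until Theorem \ref{main}, $A$ is a smooth $k$-domain of dimension $d\geq 2$ and $X=\Spec A$. For a closed point $x$, we write $\m_x$, $A_x$ and $k(x)$ for its ideal, its local ring and its residue field. If $v$ is a row, $(v)$ is the ideal generated by its entries and $V(v)$ is its zero scheme. The canonical bundle of a smooth scheme $Y$ is denoted by $K_Y$.

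\section{Unimodular rows and local symbols}\label{rows}

\subsection{The group structure on $Um_{d+1}(A)/E_{d+1}(A)$}
Put $M=Um_{d+1}(A)/E_{d+1}(A)$. We usually write a row of length $d+1$ as $(u,v)$ with $u\in A$ and $v\in A^d$, and its orbit as $[u,v]$. For $c\in A$, we set
$$\ang c v=(cv_1,v_2,\ldots,v_d),$$
and similarly for rows of other lengths. An orbit is unchanged when one entry is modified modulo the others, and $[a,b,\ldots]=[b,-a,\ldots]$. The following result holds for any noetherian ring of dimension $d\geq 2$ (\cite[Theorem 4.1]{vdK1}, \cite[Theorem 3.3]{vdK2}).

\begin{thm}[van der Kallen]\label{group}
The set $M$ has a structure of abelian group. As a group, it is presented by its elements and the relations
\begin{equation}\label{wms}
[a(1-a),v]=[a,v]+[1-a,v],
\end{equation}
one for each unimodular row $(a(1-a),v)$.
\end{thm}

Taking $v=(1,0,\ldots,0)$ shows that $[1,0,\ldots,0]=0$. The next lemma is well known (compare \cite{Ro}).

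\begin{lem}\label{units}
Let $(a,b,w)$ be unimodular, with $w\in A^{d-1}$, and let $c$ be invertible modulo $(w)$. Then
$$[ca,b,w]=[a,cb,w]\quad\text{and}\quad [c^2a,b,w]=[a,b,w].$$
The same holds with $a$ and $b$ in any two positions of the row.
\end{lem}

\begin{proof}
Let $B=A/(w)$. For $g\in SL_2(B)$, lift the first row of $g$ to $A$, append $w$, and call $m(g)$ the orbit obtained. Elementary matrices lift, so $m(ge)=m(g)$ for $e\in E_2(B)$. We claim that $m(eg)=m(g)$ as well. It suffices to treat the matrix $e$ which adds $\lambda$ times the second row to the first. Lift $\lambda$ and the entries $g_{ij}$ to $A$, and put $\kappa=(g_{22},-g_{21})^t$ and $\zeta=\lambda(g_{21},g_{22})$. The first row of $eg$ is $(g_{11},g_{12})(1+\kappa\zeta)$ modulo $(w)$. Since $\zeta\kappa=0$, the matrix $\diag(1+\kappa\zeta,1)$ is the commutator of $\left(\begin{smallmatrix}1&\kappa\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\ \zeta&1\end{smallmatrix}\right)$. It lies in $E_3(A)$, which proves the claim.

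Now $\diag(c,c^{-1})\in E_2(B)$. Right multiplication by this matrix gives the first formula. Left multiplication gives $[ca,cb,w]=[a,b,w]$, whence the second. The last assertion holds because permutation matrices normalize $E_{d+1}(A)$.
\end{proof}

\begin{lem}\label{product}
If $(ab,v)$ is unimodular and $b\equiv 1$ modulo $a$, then
$$[ab,v]=[a,v]+[b,\ang a v].$$
\end{lem}

\begin{proof}
Write $ra+sb=1$. Replacing $(r,s)$ by $(r+tb,s-ta)$, with $t$ given by the Chinese remainder theorem, we may assume that $r\equiv 1$ modulo $a$ and $s\equiv 1$ modulo $b$. Then $rs$ and $ab$ are comaximal. Adding a multiple of $ab$ to $v_2$ changes none of the three orbits in the statement, so we may assume that $v_2\equiv 1$ modulo $rs$. Now $r$ and $s$ are invertible modulo $v_2$, and Lemma \ref{units} and (\ref{wms}) give
\begin{align*}
[ab,v]=[ra\cdot sb,\ang{rs}v]&=[ra,\ang{rs}v]+[sb,\ang{rs}v]\\
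&=[a,\ang s v]+[b,\ang r v].
\end{align*}
The first term is $[a,v]$, since $s\equiv 1$ modulo $a$. The second one is $[b,\ang{a^2r}v]=[b,\ang a v]$, since $ra\equiv 1$ modulo $b$.
\end{proof}

\subsection{Local symbols}
Let $x$ be a closed point and let $v\in A^d$ be such that $A_x/(v)$ has finite length. There is a decomposition
$$A/(v)=A_x/(v)\times A/J$$
with $J\not\subset\m_x$. Given $u\in A\setminus\m_x$, we call \emph{lift of $u$ for $v$} any $U\in A$ whose image in this product is $(u,1)$. The \emph{local symbol} is
$$\{u,v\}_x=[U,v]\in M.$$
It depends on $u$ only through its image in $A_x/(v)$. It is invariant under elementary transformations of $v$, and it is zero if $x\notin V(v)$. By the Chinese remainder theorem, a single $U$ can serve as a lift for finitely many rows $v$, and be moreover congruent to $1$ modulo a given element of $A\setminus\m_x$.

\begin{lem}\label{local}
Let $u,u',c\in A\setminus\m_x$.
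\begin{enumerate}[(i)]
\item The symbol $\{u,\ang c v\}_x$ is unchanged if the factor $c$ is moved from $v_1$ to another entry of $v$. Moreover $\{u,\ang{c^2}v\}_x=\{u,v\}_x$.
\item The symbol $\{u,\ang c v\}_x$ depends on $c$ only through its image in $A_x/(v)$.
\item $\{uu',v\}_x=\{u,v\}_x+\{u',\ang u v\}_x$.
\item $\{u,\ang{1-u}v\}_x=\{u,v\}_x$ if $1-u\notin\m_x$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $x\in V(v)$. For (i), take a common lift which is congruent to $1$ modulo $c$ and apply Lemma \ref{units}.

(ii) Adding an element of $(v_2,\ldots,v_d)$ to $c$ is an elementary transformation of $\ang c v$. So is adding a multiple of $v_1$, once $c$ has been moved to the second entry. Hence the symbol depends only on $c$ modulo $(v)$. Let $e\in A$ have image $(1,0)$ in $A/(v)$. By (i) we may replace $c$ by $ce^2$, whose class modulo $(v)$ is determined by the image of $c$ in $A_x/(v)$.

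(iii) Let $(w,v)$ be any unimodular row. Choose a lift $U'$ of $u'$ for both $v$ and $\ang w v$, with $U'\equiv 1$ modulo $w$. By Lemma \ref{product},
\begin{equation}\label{split}
[wU',v]=[w,v]+\{u',\ang w v\}_x.
\end{equation}
Take for $w$ a lift of $u$ and use (ii).

(iv) Let $e$ have image $(1,0)$ in the decomposition of $A/(\ang{1-u}v)$. Then $U=1-(1-u)e^2$ is a lift of $u$ for both $\ang{1-u}v$ and $v$. As $e$ is invertible modulo $U$, Lemma \ref{units} gives $[U,v]=[U,\ang{1-U}v]=[U,\ang{1-u}v]$.
\end{proof}

\begin{cor}\label{additive}
Let $(u,v)$ be unimodular and let $Z$ be a finite set of isolated points of $V(v)$, so that $A/(v)=\prod_{x\in Z}A_x/(v)\times A'$. If $u=1$ in $A'$, then
$$[u,v]=\sum_{x\in Z}\{u,v\}_x.$$
\end{cor}

\begin{proof}
This is clear if $Z$ is empty. Otherwise, pick $x\in Z$ and let $w$ have image $(1,u)$ in $A_x/(v)\times A/J$. Formula (\ref{split}) with $u'=u$ and Lemma \ref{local} (ii) give $[u,v]=[w,v]+\{u,v\}_x$. We conclude by induction on the size of $Z$.
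\end{proof}

\begin{cor}\label{determinant}
If $v$ is a regular system of parameters at $x$, then $\{u,v\}_x$ depends only on $u(x)\in k(x)^\times$ and on $v_1\wedge\ldots\wedge v_d\in\bigwedge^d\m_x/\m_x^2$.
\end{cor}

\begin{proof}
The ring $A_x$ is the localization of $A$ at $1+\m_x$. By Lemma \ref{local} (i) and (ii), multiplying an entry of $v$ by an element of $1+\m_x$ does not change the symbol. Clearing denominators, we can thus extend the symbol to all regular systems of parameters with entries in $A_x$. The extension is invariant under multiplication of an entry by an element of $1+\m_xA_x$. It is also invariant under $v_i\mapsto v_i+(r/t)v_j$, which becomes $tv_i\mapsto tv_i+rv_j$ after clearing denominators. Two systems with the same exterior product differ by a matrix with determinant in $1+\m_xA_x$, and $SL_d(A_x)=E_d(A_x)$. The result follows.
\end{proof}

\section{The cohomology group $H^d(A,G^{d+1})$}

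\subsection{Milnor-Witt $K$-theory}
For a field $F$, the graded ring $\KMW_*(F)$ has generators $[a]$ of degree $1$, for $a\in F^\times$, and $\eta$ of degree $-1$. The relations are
$$[ab]=[a]+[b]+\eta[a][b],\quad [a][1-a]=0,\quad \eta[a]=[a]\eta,\quad \eta(\eta[-1]+2)=0.$$
We recall some formal consequences (\cite[\S 3.1]{Mo}). The elements $\ang a=1+\eta[a]$ are central and multiplicative in $a$, and $\ang{a^2}=1$. One has $[1]=0$ and
\begin{gather*}
[ab]=[a]+\ang a[b],\qquad [ab^2]=[a]+[b^2]=[a]+[b]+\ang{-1}[b],\\
[a^{-1}]=-\ang{-1}[a],\qquad [a][b]=-\ang{-1}[b][a].
\end{gather*}
For $n\geq 1$, the products $[a_1]\cdots[a_n]$ generate the group $\KMW_n(F)$. If $L$ is a line over $F$, the twisted group $\KMW_n(F,L)$ consists of the elements $\alpha\otimes l$ with $\alpha\in\KMW_n(F)$ and $l\in L\setminus\{0\}$, where $\alpha\otimes al=\ang a\alpha\otimes l$.

The following lemma is a variant in degree one of the known descriptions of Milnor-Witt $K$-theory by the augmentation ideal of $\Z[F^\times]$ (see \cite[\S 4]{Sch}).

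\begin{lem}\label{presentation}
Let $\sigma$ be a map from $F^\times\times F^\times$ to an abelian group, such that
$$\sigma(uu',a)=\sigma(u,a)+\sigma(u',ua),\qquad \sigma(u,(1-u)a)=\sigma(u,a)\ \text{ for }u\neq 1.$$
Then there is a homomorphism on $\KMW_1(F)$ sending $\ang a[u]$ to $\sigma(u,a)$.
\end{lem}

\begin{proof}
Denote by $\ang a$ the basis elements of $\Z[F^\times]$ and put $\pf a=\ang a-1$. Let $I$ be the augmentation ideal and $I'$ the ideal generated by the products $\pf a\pf{1-a}$. The additive map on $I$ given by $\pf a\mapsto\sigma(a,1)$ sends $\ang a\pf u=\pf{au}-\pf a$ to $\sigma(u,a)$, and therefore vanishes on $I'$. So it is enough to show that $[a]\mapsto\pf a$, $\eta\mapsto 1$ defines a homomorphism $\KMW_1(F)\to I/I'$.

The first three defining relations hold in the ring $\Z[F^\times]/I'$. A monomial of degree $2$ contains at least two factors $[a]$. To deal with the multiples of degree one of the last relation, it thus suffices to show that $(1+\ang{-1})\pf a\pf b=0$ in this ring. For $a\neq 1$, the element $\pf a=-\ang a\pf{a^{-1}}$ is fixed by $\ang{1-a}$ and $\ang{1-a^{-1}}$, hence by their quotient $\ang{-a}$. So $\ang{-a}\pf a=\pf a$ for all $a$, and
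\begin{align*}
0=\pf{ab}\pf{-ab}&=(\pf a+\ang a\pf b)(\ang{-ab}-1)\\
&=(1+\ang a)\pf a\pf b=(1+\ang{-1})\pf a\pf b.\qedhere
\end{align*}
\end{proof}

\subsection{The Gersten complex}\label{complex}
Let $Y$ be a smooth scheme and $y$ a point of codimension $i$. Put $\omega_y=(\bigwedge^i\m_y/\m_y^2)^\vee$. A regular system of parameters $v$ at $y$ determines a basis $\overline v$ of $\omega_y$, dual to $v_1\wedge\ldots\wedge v_i$. For a line bundle $\Lambda$ on $Y$ and $j\in\Z$, there is a complex with terms
$$C^i(Y,j,\Lambda)=\bigoplus_{y\in Y^{(i)}}\KMW_{j-i}(k(y),\omega_y\otimes\Lambda)$$
and differential $\partial$ (\cite[Chapter 5]{Mo}, \cite[Chapter 10]{Fa1}; see \cite{Fa2} for a survey). Write $C^i=C^i(X,d+1,\mathcal O_X)$. Under the identification $G^n(F)=\KMW_n(F)$ of \cite[Theorem 5.3]{Mo2}, this is the complex which defines $H^*(A,G^{d+1})$. Thus
$$H^d(A,G^{d+1})=C^d/\partial C^{d-1}.$$
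We use two standard properties.
\begin{enumerate}[1.]
\item Suppose that $z$ is a regular point of codimension one of the closure of $y$. Choose a regular system of parameters $(\pi,a)$ at $z$ such that the row $a$ defines this closure, and a generator $l$ of $\Lambda$ at $z$. The component of $\partial$ from $y$ to $z$ is
$$\partial_z(\alpha\otimes\overline a\otimes l)=\partial^\pi(\alpha)\otimes\overline{(\pi,a)}\otimes l.$$
Here $\partial^\pi$ commutes with $\eta$, and satisfies $\partial^\pi(1)=0$, $\partial^\pi([\pi])=1$ and $\partial^\pi(\alpha[u])=\partial^\pi(\alpha)[u(z)]$ for any unit $u$ at $z$ (\cite[Theorem 3.15, Proposition 3.17]{Mo}).
\item Let $q:S\to X$ be a finite morphism, where $S$ is a smooth connected surface, and let $\Lambda=K_S\otimes q^*K_X^{-1}$. There is a morphism of complexes
$$q_*:C^i(S,3,\Lambda)\to C^{i+d-2}.$$
It sends the summand of $y$ to the summand of $q(y)$. When $k(y)=k(q(y))$, it is the isomorphism obtained by identifying both twists with $\det\Omega_{k(y)/k}\otimes K_X^{-1}$ (\cite[Corollary 5.30]{Mo}, \cite[Corollary 10.4.5]{Fa1}).
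\end{enumerate}
Other sign conventions change these maps by factors $\pm\ang{\pm1}$, which have no bearing on the theorem.

\subsection{General position}
Let $P$ be a finitely generated $A$-module, $Q$ a submodule and $s_0\in P$. Let $\overline k$ be an algebraic closure of $k$. The \emph{jet} of $s\in P_{\overline k}$ at $x\in X(\overline k)$ is its class modulo $\m_x^2P_{\overline k}$. The jets at $x$ of the elements of $s_0+Q_{\overline k}$ form an affine space $J_x$. Let $h_1,\ldots,h_N$ consist of generators of $Q$ and of their products with generators of the algebra $A$, and put $s_c=s_0+\sum c_ih_i$. For every $x$, taking the jet of $s_c$ is an affine surjection $\overline k{}^N\to J_x$.

Suppose that some jets are declared \emph{bad}, in such a way that
$$B=\{(x,c)\mid \text{the jet of $s_c$ at $x$ is bad}\}$$
is a constructible subset of $X\times\A^N$ defined over $k$. In our applications, badness is expressed by vanishing and rank conditions, and this follows from Chevalley's theorem.

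\begin{lem}\label{bertini}
Assume the following.
\begin{enumerate}[(a)]
\item $X$ is a finite union of locally closed subsets $Y$ such that, for $x\in Y(\overline k)$, the set of bad jets is empty or has codimension $>\dim Y$ in $J_x$.
\item For each $x\in X(\overline k)$, some element of $s_0+Q$ has a jet at $x$ which is not bad.
\end{enumerate}
Then some element of $s_0+Q$ has no bad jet.
\end{lem}

\begin{proof}
By (a), the closure $\overline B$ has dimension $<N$. If $k$ is infinite, take $s_c$ with $c\in k^N$ outside the projection of $B$.

Suppose that $k$ is finite of characteristic $p$. If the $c_i$ are $p$-th powers in $A$, then $s_c$ and $s_{c(x)}$ have the same jet at $x$. It thus suffices to find $p$-th powers $c_1,\ldots,c_N$ such that the graph of $c:X\to\A^N$ misses $B$.

By B\'ezout's inequality, there is an $m\geq 1$ such that every fibre of the projections $\overline B\to X\times\A^j$, $0\leq j\leq N$, has at most $m$ irreducible components. Let $\Phi$ be the finite set of closed points $x$ such that $k(x)$ has at most $m$ elements. For $x\in\Phi$, condition (b) and linear algebra over $k(x)$ provide a point of $k(x)^N$ outside $B$. We prescribe it as the value of $c$ at $x$.

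Let $T_1,\ldots,T_N$ be the coordinates on $\A^N$. We choose the $c_j$ successively so that
$$B_j=\overline B\cap\{x\notin\Phi,\ T_1=c_1,\ldots,T_j=c_j\}$$
has dimension $<N-j$. Given $B_{j-1}$, pick a closed point on each of its irreducible components, with at most $m$ of these points over any point of $X$. This is possible because a fibre contains at most $m$ components, while a component contained in no fibre meets infinitely many fibres. Requiring $T_j\neq c_j$ at the chosen points excludes at most $m$ values of $c_j(x)$, for finitely many $x\notin\Phi$. As residue fields are perfect, the Chinese remainder theorem gives a $p$-th power $c_j$ which avoids these values and has the prescribed ones on $\Phi$. Then $B_j$ contains no component of $B_{j-1}$. In the end $B_N$ is empty, as required.
\end{proof}

As a first application, we obtain a form of Swan's Bertini theorem (\cite{Sw}).

\begin{cor}\label{reduced}
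Given $v\in A^d$ and an ideal $I$, one can change $v$ modulo $I$ so that $V(v)\setminus V(I)$ is finite and reduced.
\end{cor}

\begin{proof}
Take $P=A^d$, $Q=IP$ and $s_0=v$. Declare bad the jets at points outside $V(I)$ whose value is zero and whose differential is not invertible. All jets occur at such points, and the bad ones have codimension $d+1$.
\end{proof}

\subsection{The map $\phi$}
Let $t_0,\ldots,t_d$ be the coordinates on $\A^{d+1}$. The cycle $[t_0]\otimes\overline{(t_1,\ldots,t_d)}$, supported on the $t_0$-axis, has a class $\xi\in H^d(\A^{d+1}\setminus\{0\},G^{d+1})$. By definition, $\phi([u,v])$ is the pull-back of $\xi$ along $(u,v):X\to\A^{d+1}\setminus\{0\}$. It depends only on the orbit, because elementary matrices are homotopic to the identity and the cohomology of $G^{d+1}$ is homotopy invariant.

Call a unimodular row $(u,v)$ \emph{reduced} if $V(v)$ is finite and reduced. Such a row is transversal to the axis, so the pull-back is computed on cycles: $\phi([u,v])$ is the class of
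$$z(u,v)=\sum_{x\in V(v)}[u(x)]\otimes\overline v\ \in C^d.$$
By Corollary \ref{reduced} with $I=(u)$, every orbit contains a reduced row.

The easy half of the theorem is proved essentially as in \cite[\S 4.1]{Fa}.

\begin{prop}\label{surjective}
The map $\phi$ is a surjective homomorphism.
\end{prop}

\begin{proof}
In the relation (\ref{wms}), we can change $v$ modulo $a(1-a)$ so that the three rows are reduced. Since $[a(1-a)]=[a]+[1-a]$ in $\KMW_1$ of a field, $\phi$ respects this relation. It is therefore a homomorphism by Theorem \ref{group}.

The group $C^d$ is generated by elements $[u(x)]\otimes\overline v$ supported at one point $x$. Changing $v$ modulo $\m_x^2$, we can assume that $V(v)$ is finite and reduced. The generator is then $z(U,v)$, where $U$ is a lift of $u$ for $v$.
\end{proof}

\section{The homomorphism $H^d(A,G^{d+1})\to Um_{d+1}(A)/E_{d+1}(A)$}

\subsection{The homomorphism on cycles}
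Let $v\in A^d$ be a regular system of parameters at a closed point $x$. By Lemma \ref{local}, the formula $\sigma(u,a)=\{u,\ang a v\}_x$ defines a map on $k(x)^\times\times k(x)^\times$ which satisfies the hypotheses of Lemma \ref{presentation}. Summing over $x$, we get a homomorphism
$$\theta:C^d\to M,\qquad \theta([u(x)]\otimes\overline v)=\{u,v\}_x.$$
By Corollary \ref{determinant}, this formula is valid for every regular system of parameters $v\in A^d$ at $x$. By Corollary \ref{additive}, any reduced row satisfies
\begin{equation}\label{inverse}
\theta(z(u,v))=[u,v].
\end{equation}
It remains to prove that $\theta\partial=0$.

We first record a consequence of (\ref{inverse}). For any unimodular row $(u,fb^2,w)$ with $w\in A^{d-1}$, we have
\begin{equation}\label{square}
[u,fb^2,w]=[u,f,w]+[u,b,w]+[u,-b,w].
\end{equation}
Indeed, with $v=(-u,w)$ this reads $[fb^2,v]=[f,v]+[b,v]+[b,\ang{-1}v]$. We can change $v$ modulo $fb^2$ so that these rows are reduced. The equality then follows from (\ref{inverse}) and the identity $[fb^2]=[f]+[b]+\ang{-1}[b]$.

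\subsection{Smooth curves}\label{smooth}
Let $D=V(\p)$ be a smooth connected closed curve in $X$, with ring $R=A/\p$ and function field $F$. Its summand in $C^{d-1}$ is generated by the elements $[f][g]\otimes l$, where $f,g\in F^\times$ and $l$ is a non zero rational section of $(\bigwedge^{d-1}\p/\p^2)^\vee$.

A \emph{frame} is a pair consisting of a row $a$ of $d-1$ elements of $\p$ and an element $s\in A\setminus\p$, such that $s\p\subset(a)$. Thus the schemes $V(a)$ and $D$ agree outside $V(s)$. For any finite set of closed points of $D$, there is a frame such that $V(s)$ misses this set. This follows from Nakayama's lemma, since $\p/\p^2$ is free near these points.

\begin{lem}\label{residue}
Let $(a,s)$ be a frame and $x$ a closed point of $D\setminus V(s)$. For $u\in A\setminus\m_x$ and $f\in A\setminus\p$, we have
$$\{u,f,a\}_x=\theta\partial_x([f][u]\otimes\overline a).$$
\end{lem}

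\begin{proof}
We argue by induction on the order of $f|_D$ at $x$. Both sides vanish if it is $0$, and they agree by definition if it is $1$. Otherwise, let $\pi\in A$ be a uniformizer of $D$ at $x$. There exist $t\in A\setminus\m_x$ and $f'\in A$ with $t^2f\equiv\pi^2f'$ modulo $(a)$. Lemma \ref{local} (i) and formula (\ref{square}), applied to a common lift of $u$, give
$$\{u,f,a\}_x=\{u,f',a\}_x+\{u,\pi,a\}_x+\{u,-\pi,a\}_x.$$
On the other hand, $[f]+[t^2]=[f']+[\pi]+\ang{-1}[\pi]$ and $\partial^\pi([t^2][u])=0$. The result for $f$ thus follows from the result for $f'$.
\end{proof}

\begin{prop}\label{reciprocity}
The homomorphism $\theta\partial$ vanishes on the summand of $D$.
\end{prop}

\begin{proof}
Denote by $|f|$ the set of zeros and poles in $D$ of a rational function or section $f$. For an element written as $\beta=[g]\otimes l$, put $|\beta|=|g|\cup|l|$ and $\rho(f,\beta)=\theta\partial([f]\beta)$. We must show that $\rho=0$. Note that
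\begin{equation}\label{cocycle}
\rho(fc,\beta)=\rho(f,\beta)+\rho(c,\ang f\beta).
\end{equation}
If $\n$ is a non zero ideal of $R$, a congruence modulo $\n$ between rational functions is meant in the local rings of the points of $V(\n)$.

\smallskip
\emph{Step 1. Let $(a,s)$ be a frame and $0\neq g\in R$. There is an $n\geq 1$ such that $\rho(f,[g]\otimes\overline a)=0$ for every non zero $f\in 1+s^nR$ having no common zero with $g$.}

Lift $g$ to $A$ and put $Z=|g|\setminus V(s)$. Then $A/(g,a)=\prod_{x\in Z}A_x/(g,a)\times A'$, where $s$ is nilpotent in $A'$. Choose $n$ with $s^n=0$ in $A'$, and lift $f$ to $1+s^nA$. Then $f=1$ in $A'$, the set $V(f,a)$ is $|f|$, and $(g,f,a)$ is unimodular. By Corollary \ref{additive} and Lemma \ref{residue},
\begin{align*}
[g,f,a]&=\sum_{x\in|f|}\theta\partial_x([f][g]\otimes\overline a),\\
[f,g,\ang{-1}a]&=\sum_{x\in Z}\theta\partial_x(\ang{-1}[g][f]\otimes\overline a)=-\sum_{x\in Z}\theta\partial_x([f][g]\otimes\overline a).
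\end{align*}
Both left hand sides are equal to $[f,-g,a]$. So the contributions of $|f|$ and $Z$ to $\rho$ cancel. All other residues vanish: at a point of $V(s)$ we have $f(x)=1$, and at the remaining points $f$ and $g$ are units and $\overline a$ is a generator.

\smallskip
\emph{Step 2. Let $\beta=[g]\otimes l$ and let $\Theta$ be a finite set of closed points of $D$. There is a non zero ideal $\n\subset R$ with $V(\n)\cap\Theta=\emptyset$, such that $\rho(c,\beta)=0$ whenever $c\equiv 1$ modulo $\n$ and $|c|\cap|\beta|\cap\Theta=\emptyset$.}

Choose a frame with $V(s)\cap\Theta=\emptyset$, and write $l=r\overline a$. Multiplying $r$ by a square does not change the element $\beta$. We can therefore assume that $r$ and $rg$ lie in $R$ and have no zero in $\Theta\setminus|\beta|$. We have $\beta=([rg]-[r])\otimes\overline a$. Take $n$ as in Step 1 for both $r$ and $rg$. Let $\n$ be the product of $s^nR$ and of the ideals of the points of $(|r|\cup|rg|)\setminus\Theta$.

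A function $c$ as in the statement is a unit on $V(\n)\cup|r|\cup|rg|$. Choose a non zero $b\in 1+\n$, with no zero on this set, such that $bc\in R$. Step 1 applies to $f=b^2c$ and to $f=b^2$, and $[c]=[b^2c]-[b^2]$.

\smallskip
\emph{Step 3. If $|f|\cap|\beta|=\emptyset$, then $\rho(f,\beta)=0$.}

Let $\n$ be given by Step 2 for $\beta$ and $\Theta=|f|$. Let $\n'$ be given by Step 2 for $\ang f\beta$ and $\Theta=V(\n)$. Choose $c\in F^\times$ congruent to $f^{-1}$ modulo $\n$ and to $1$ modulo $\n'$. Then $\rho(fc,\beta)=0$ and $\rho(c,\ang f\beta)=0$, and we conclude by (\ref{cocycle}).

\smallskip
\emph{Step 4. The general case.}

We use induction on $\sum_{x\in|\beta|}|\ord_xf|$, starting from Step 3. Let $x\in|f|\cap|\beta|$. Choose $c\in F^\times$ with a simple pole at $x$, no other pole in $D$, and no zero in $|f|\cup|\beta|$. Since $[c][1-c]=0$, we have
$$[c]\ang{\pm f}\beta=[c][(1-c)^ig]\otimes(\pm(1-c)^jfl)$$
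for all $i,j\in\Z$. For suitable $i$ and $j$, both $(1-c)^ig$ and $(1-c)^jfl$ have order zero at $x$. They also have order zero at the zeros of $c$. Hence $\rho(c,\ang{\pm f}\beta)=0$ by Step 3. As $[c^{-1}]=-\ang{-1}[c]$, formula (\ref{cocycle}) gives $\rho(fc,\beta)=\rho(f,\beta)=\rho(fc^{-1},\beta)$. The induction hypothesis applies to one of $fc$ and $fc^{-1}$.
\end{proof}

\subsection{The case $d\geq 3$}\label{singular}
We now show that singular curves give no further relations.

\begin{prop}\label{moving}
If $d\geq 3$, the group $C^{d-1}$ is generated by $\partial C^{d-2}$ and the summands of the smooth closed curves of $X$.
\end{prop}

\begin{proof}
Let $D=V(\p)$ be an integral curve and $\iota:\tilde D\to X$ its normalization. Put $\Lambda_D=K_{\tilde D}\otimes\iota^*K_X^{-1}$. The summand of $D$ is generated by the elements
$$\alpha=[g_1][g_2]\otimes\mu,$$
where $g_1,g_2\in k(D)^\times$ and $\mu$ is a non zero rational section of $\Lambda_D$. We fix such an $\alpha$ and move it on an auxiliary surface.

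\smallskip
\emph{Step 1. There is a morphism $\psi:X\to\A^{d-1}$, smooth at the singular points of $D$, such that $t=\psi\iota$ is finite and birational onto its image.}

By the Chinese remainder theorem, there is a $\psi=(\psi_1,\ldots,\psi_{d-1})$ which is smooth at the singular points of $D$, and such that $d\psi_1|_D$ is non zero at some smooth point of $D$. Let $I\subset A$ be the square of the ideal of these finitely many points. We are free to change $\psi$ modulo $I$.

By Noether normalization, some $h\in A$ has a pole at every point at infinity of $\tilde D$. Replacing $h$ by a suitable non constant polynomial in $h$, we may assume that $h\in I$. After adding a large power of $h$ to $\psi_1$, the map $\psi_1:\tilde D\to\A^1$ is finite and separable. Let $b\in A$ restrict to a primitive element of $k(D)/k(\psi_1)$. There are infinitely many $e\in k[\psi_1]\cap I$, and two distinct embeddings of $k(D)$ over $k(\psi_1)$ agree on $\psi_2+eb$ for at most one of them. So we can replace $\psi_2$ by a primitive element $\psi_2+eb$. This is where we need $d-1\geq 2$.

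\smallskip
Put $D'=t(\tilde D)$. Fix a finite set $\Sigma$ of closed points of $D'$ such that $t$ is a closed immersion over $\A^{d-1}\setminus\Sigma$, and which contains the images of the zeros and poles of $g_1$, $g_2$ and $\mu$.

\smallskip
\emph{Step 2. After a change modulo $\p$, which does not affect $t$, the morphism $\psi$ is smooth along $\psi^{-1}(\Sigma)$ and transversal to $D'\setminus\Sigma$.}

We apply Lemma \ref{bertini} with $P=A^{d-1}$, $Q=\p P$ and $s_0=\psi$. A jet is bad if it violates one of the two conditions. At a point outside $D$, the jet is arbitrary. At a smooth point of $D$, the differential is arbitrary on a complement of the tangent line, a space of dimension $d-1$. In both cases the differential can be made surjective, and at the singular points of $D$ it already is. This gives (b).

For (a), recall that the non surjective linear maps from a space of dimension $n$ to a space of dimension $m\leq n$ have codimension $n-m+1$. Outside $D$, the two conditions thus fail in codimension $(d-1)+2$ and $(d-2)+3$ respectively, and both numbers exceed $d$. On the curve $D\setminus\psi^{-1}(\Sigma)$, a jet is bad when the above complement does not surject onto the normal space of $D'$, which has dimension $d-2$. This happens in codimension $2$. On the finite set $D\cap\psi^{-1}(\Sigma)$, the bad jets form a closed subset, which is proper by (b).

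\smallskip
It follows that $W=\psi^{-1}(\Sigma)$ is a disjoint union of smooth curves, and that $\tilde D\times_{\A^{d-1}}X$ is a smooth affine surface. Let $\Gamma\simeq\tilde D$ be the graph of $\iota$, and let $S$ be the component of this surface which contains $\Gamma$. Denote the projections by $p:S\to\tilde D$ and $q:S\to X$. By base change from $t$, the morphism $q$ is finite and is a closed immersion over $X\setminus W$. Its geometric fibres are finite subschemes of a smooth curve.

\smallskip
\emph{Step 3. Let $L$ be a line bundle on $S$, and let $\tau$ be a non zero section of $L|_\Gamma$ with no zero on $q^{-1}(W)$. Then $\tau$ extends to a section of $L$ whose zero scheme is smooth and is embedded in $X$ by $q$.}

We apply Lemma \ref{bertini} with $P=H^0(S,L)$, with $Q$ the submodule of sections vanishing on $\Gamma$, and with $s_0$ any extension of $\tau$. The jet of a section at $x$ is bad if the section vanishes to order at least two at a point of $q^{-1}(x)$, or vanishes on a subscheme of length two of $q^{-1}(x)$.

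Suppose first that $x$ is not the image of a zero of $\tau$. Our sections do not vanish on $\Gamma\cap q^{-1}(x)$, and they are arbitrary to any finite order at the other points of the fibre. This gives (b) at $x$. The first kind of badness has codimension $3$ and occurs only on the surface $q(S)$. The second kind occurs only on $W$, which has dimension one. It has codimension $2$, because a finite subscheme of a smooth curve has finitely many subschemes of length two.

Over each of the finitely many remaining points $x$, the fibre is a single reduced point of $\Gamma$. There, the derivative in a direction transversal to $\Gamma$ is arbitrary. So (b) holds and the bad jets have positive codimension.

We obtain a section with no bad jet. Its zero scheme is smooth, and finite over $X$ with geometric fibres of length at most one. By Nakayama's lemma, $q$ embeds it as a closed subscheme.

\smallskip
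\emph{Step 4. Conclusion.}

Let $\mathcal N$ be the conormal bundle of $\Gamma$ in $S$, and put $\Lambda=K_S\otimes q^*K_X^{-1}$. The line bundles $\mathcal O_S(-\Gamma)$ and $\Lambda\otimes p^*\Lambda_D^{-1}$ both restrict to $\mathcal N$ on $\Gamma$, the second one by adjunction. Choose a non zero section $\tau$ of $\mathcal N$ with no zero on the finite set $\Gamma\cap q^{-1}(W)$. Step 3 extends it to sections $f$ and $\nu$ of these two bundles, with zero schemes $D_1$ and $D_2$. We regard $f$ as a function with divisor $\Gamma+D_1$, and put
$$\gamma=[f][p^*g_1][p^*g_2]\otimes(\nu\otimes p^*\mu)\in C^0(S,3,\Lambda).$$
Its residue along $\Gamma$ is $[g_1][g_2]\otimes(\tau^\vee\otimes\tau\otimes\mu)$, which $q_*$ sends to $\alpha$. By the choice of $\Sigma$, its other residues are supported on components of $D_1$, $D_2$ and $q^{-1}(W)$. The image of each of these components is a smooth closed curve of $X$. Hence $\partial(q_*\gamma)-\alpha=q_*(\partial\gamma)-\alpha$ is a sum of elements supported on smooth curves.
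\end{proof}

\begin{thm}\label{main}
Let $k$ be a perfect field of characteristic not $2$ and let $A$ be a smooth $k$-algebra of dimension $d\geq 3$. Then $\phi:Um_{d+1}(A)/E_{d+1}(A)\to H^d(A,G^{d+1})$ is an isomorphism of groups.
\end{thm}

\begin{proof}
Both sides are compatible with finite products of rings. Both vanish for a factor of dimension $<d$, the left one by Bass' stable range theorem. So we may assume that $A$ is a domain.

The homomorphism $\theta\partial$ vanishes on $\partial C^{d-2}$ because $\partial^2=0$, and on the summands of smooth curves by Proposition \ref{reciprocity}. It is therefore zero by Proposition \ref{moving}, and $\theta$ induces a homomorphism $H^d(A,G^{d+1})\to M$. Since every orbit contains a reduced row, (\ref{inverse}) shows that $\theta\phi$ is the identity. Thus $\phi$ is injective, and it is a surjective homomorphism by Proposition \ref{surjective}.
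\end{proof}

\begin{rem}
The hypothesis $d\geq 3$ is needed only for Proposition \ref{moving}. The map $\theta$ and the reciprocity law for smooth curves are also available when $d=2$.
\end{rem}

\end{document}
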